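\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\cantortree}{{}^{<\omega}2}
\newcommand{\res}{{\restriction}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{propo}[ques]{Proposition}
\newtheorem{thm}[ques]{Theorem}
\newtheorem{coro}[ques]{Corollary}

\title{Discretely generated spaces, far points and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alas, Junqueira and Wilson asked whether the one-point compactification of a locally compact, discretely generated space must be discretely generated. We show that the answer is negative unless there is an inner model with a measurable cardinal. We then prove in ZFC that the least character of a remote set of a crowded, non-compact, separable metrizable space is $\cofM$. Finally, we show that every countable crowded space has a far point, again unless there is an inner model with a measurable cardinal.
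\end{abstract}

\maketitle

\section*{}

Throughout the paper, \emph{space} means Tychonoff space.\vskip6pt

A space is \emph{discretely generated at} a point $p$ if each set that has $p$ in its closure contains a discrete set that has $p$ in its closure. It is \emph{discretely generated} if this happens at all of its points. The notion is due to Dow, Tkachenko, Tkachuk and Wilson \cite{DTTW}, who showed that linearly ordered spaces have the property while some compact spaces do not. Alas, Junqueira and Wilson asked, in effect, whether a compact space can fail to have it at exactly one point.

\begin{ques}\cite{AJW}\label{theques}
Does every locally compact, discretely generated space have a discretely generated one-point compactification?
\end{ques}

Counterexamples are known under CH \cite{BS,AJW}, from a Souslin line \cite{Aur}, and under $\mathfrak p=\cofM$ \cite{HG}. In the other direction, Dow and Hern\'andez-Guti\'errez \cite{DH} proved that under PFA no counterexample has countable tightness. The three assumptions that give counterexamples can all be destroyed by set forcing, so one could hope to force a positive answer. Our main result shows that this cannot be done without large cardinals.

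\begin{thm}\label{main}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality such that $2^\lambda=\lambda^+$ and $\square_\lambda$ holds. Then there is a zero-dimensional, locally compact, discretely generated space $X$ whose one-point compactification is not discretely generated. Moreover, every subset of $X$ of size less than $\lambda$ has compact closure.
\end{thm}

\begin{coro}\label{maincoro}
If Question \ref{theques} has a positive answer, then there is an inner model with a measurable cardinal.
\end{coro}

In particular, the consistency of a positive answer cannot be derived from that of ZFC, and there are counterexamples in every set-generic extension of $L$, whatever happens to the reals. Corollary \ref{maincoro} has the same form as Fleissner's theorem on normal Moore spaces \cite{Fl}.

In the examples of \cite{AJW} and \cite{HG}, the failure at infinity is witnessed by a countable set. We also show that no ZFC example can be of this kind: in the Cohen model a countable set is never a witness, with no restriction on tightness (Theorem \ref{cohen}).

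The constructions in \cite{AJW} and \cite{HG} use remote sets of small character. This led to the problem of computing $\chi_R(X)$, the least character of a remote set of a separable metrizable space $X$. It was known that $\dd\leq\chi_R(X)\leq\cofM$ for crowded non-compact $X$ \cite{HG,DH}. Both papers ask whether $\chi_R(\Q)=\cofM$ and whether the value depends on $X$. Section \ref{sectionchar} settles both questions in ZFC.

\begin{thm}\label{char}
If $X$ is a crowded, non-compact, separable metrizable space, then $\chi_R(X)=\cofM$.
\end{thm}

The last section concerns far points. The problem of their existence in crowded spaces goes back to van Douwen \cite{vD79}. For non-compact Lindel\"of spaces it has a positive solution under MA \cite{vM}, and in ZFC when the space is nowhere of cardinality at most $\cont$ \cite{DvM}. The countable case was singled out in \cite{DH}.

\begin{ques}\cite{DH}\label{farques}
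Must a countable crowded space have a far point?
\end{ques}

In \cite{DH} a positive answer is obtained for spaces whose $\pi$-weight has uncountable cofinality, for spaces in which character and $\pi$-character agree at each point, and for all countable crowded spaces when $\cont\leq\aleph_{\omega+1}$. We replace the bound on $\cont$ by a hypothesis whose failure needs large cardinals, and we enlarge the class of spaces.

\begin{thm}\label{far}
Assume that $\mathrm{cof}([\kappa]^\omega,\subset)\leq\kappa^+$ for every uncountable $\kappa<\cont$ of countable cofinality. Let $X$ be a crowded, non-compact Lindel\"of space all of whose dense subspaces are separable. Then $X$ has a far point.
\end{thm}

\begin{coro}\label{farcoro}
If some countable crowded space has no far points, then there is an inner model with a measurable cardinal.
\end{coro}

Thus Questions \ref{theques} and \ref{farques} are both decided in every model of ZFC that has no inner model with a measurable cardinal. We have not been able to decide either of them in ZFC alone.

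\section{Preliminaries}

Our topological terminology follows \cite{Eng}. A space is \emph{crowded} if it has no isolated points; in such a space discrete sets are nowhere dense. We write $\pi\chi(x)$ for the $\pi$-character of a point $x$. We will use that linearly ordered spaces are discretely generated \cite[Corollary 3.12]{DTTW}.

A non-empty closed set $F\subset\beta X$ is \emph{remote} if it misses $\cl[\beta X]{N}$ for each nowhere dense $N\subset X$. It is \emph{far} if it misses $\cl[\beta X]{D}$ for each closed discrete $D\subset X$. A point $p\in\beta X\setminus X$ is remote or far if $\{p\}$ is. The cardinal $\chi_R(X)$ is the least character in $\beta X$ of a remote set. Every non-pseudocompact space of countable $\pi$-weight has a remote point \cite{CS,vD81}.

Let $\lambda$ be a singular cardinal. For a set $C$ of ordinals, $C'$ is the set of limit points of $C$ below $\sup C$. Jensen's principle $\square_\lambda$ says that there are sets $C_\alpha$, for limit $\alpha<\lambda^+$, such that $C_\alpha$ is closed and unbounded in $\alpha$, has order type less than $\lambda$, and satisfies $C_\gamma=C_\alpha\cap\gamma$ for all $\gamma\in C'_\alpha$. The following consequences of the Dodd--Jensen covering lemma are well known.

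\begin{thm}\label{covering}
Assume that there is no inner model with a measurable cardinal, and let $\lambda$ be an uncountable cardinal of countable cofinality. Then
\begin{itemize}
\item[(a)] $\square_\lambda$ holds,
\item[(b)] $\mathrm{cof}([\lambda]^\omega,\subset)\leq\lambda^+$, and
\item[(c)] if $\lambda$ is a strong limit, then $2^\lambda=\lambda^+$.
\end{itemize}
\end{thm}

Indeed, under this assumption each set $S$ of ordinals is covered by a set of size at most $|S|+\omega_1$ from the core model \cite{DJ}, and the core model satisfies GCH and the square principles \cite{We}. It computes $\lambda^+$ correctly, which gives (a). It contains at most $\lambda^+$ subsets of $\lambda$, and $\mathrm{cof}([\omega_1]^\omega,\subset)=\omega_1$, which gives (b). Finally, $2^\lambda=\lambda^\omega=\mathrm{cof}([\lambda]^\omega,\subset)\cdot\cont$ in the situation of (c).

Corollary \ref{maincoro} follows from Theorems \ref{main} and \ref{covering} with $\lambda=\beth_\omega$. Corollary \ref{farcoro} follows from Theorems \ref{far} and \ref{covering}, since a countable crowded space is not compact.

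We also need three standard facts about small cardinals; see \cite[Section 2.2]{BJ} for (a) and (b), and \cite[Theorem 3.6]{vD84} for (c).

\begin{thm}\label{small}\leavevmode
\begin{itemize}
\item[(a)] $\cofM=\max\{\dd,\nonM\}$.
\item[(b)] If $M\subset\cantor$ is meager, then there are $w\in\cantor$ and a partition of $\omega$ into consecutive finite intervals $I_0,I_1,\ldots$ such that each $x\in M$ satisfies $x\res I_j\neq w\res I_j$ for all but finitely many $j$.
\item[(c)] Given fewer than $\dd$ functions $f_\alpha:E_\alpha\to\omega$ with $E_\alpha\in[\omega]^\omega$, there is $g:\omega\to\omega$ such that for each $\alpha$ we have $f_\alpha(m)\leq g(m)$ for some $m\in E_\alpha$.
\end{itemize}
\end{thm}

\section{Discretely generated spaces}

The proof of Theorem \ref{main} has a topological part and a combinatorial part. In the first we attach an ordinal to a $\sigma$-compact space along a tower of clopen sets. This device comes from \cite{BS} and is also used in \cite{AJW,HG}. In those papers the intermediate points of the ordinal cause no trouble because their character is small. Here they may have large character, and condition (c) below takes care of them instead.

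\begin{lemma}\label{compactification}
Let $Y$ be the topological sum of compact, zero-dimensional, discretely generated spaces $L_n$, $n<\omega$. Let $\kappa$ be an uncountable regular cardinal and let $\{V_\alpha:\alpha<\kappa\}$ be non-compact clopen subsets of $Y$ such that
\begin{itemize}
\item[(a)] $V_\beta\setminus V_\alpha$ is compact whenever $\alpha<\beta<\kappa$,
\item[(b)] each discrete subset of $Y$ is disjoint from some $V_\alpha$, and
\item[(c)] for each $\xi<\kappa$ of uncountable cofinality there are an unbounded set $E\subset\xi$ and $k<\omega$ such that $\{V_\gamma\cap L_n:\gamma\in E\}$ is a chain under inclusion for every $n\geq k$.
\end{itemize}
Then there is a zero-dimensional compact space $K\supset Y$ which is discretely generated at all points but exactly one.
\end{lemma}
\begin{proof}
Let $K$ be the disjoint union of $Y$ and $\kappa+1$. Put $W_\alpha=V_\alpha\cup(\alpha,\kappa]$ for $\alpha<\kappa$ and $W_\kappa=\emptyset$. As a base for $K$ take the algebra $\A$ of sets generated by the $W_\alpha$ and the compact open subsets of $Y$. This algebra separates points. The set $Y$ is open in $K$ and keeps its topology, and $\kappa+1$ receives the order topology.

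To see that $K$ is compact, let $u$ be an ultrafilter of $\A$. If $u$ contains a compact open subset of $Y$, then $\bigcap u\neq\emptyset$. Otherwise, by (a), the set $\{\alpha<\kappa:W_\alpha\in u\}$ is an ordinal $\xi\leq\kappa$. Then a generator of $\A$ belongs to $u$ exactly when it contains the point $\xi$, so $\xi\in\bigcap u$.

Also by (a), if $0<\xi\leq\kappa$ and $E$ is cofinal in $\xi$, then the sets
$$
U(\gamma,m)=W_\gamma\setminus\Big(W_\xi\cup\bigcup_{n<m}L_n\Big),\qquad\gamma\in E,\ m<\omega,
$$
form a local base at $\xi$. At the point $0$ the same holds with $K$ in place of $W_\gamma$.

Since no $V_\alpha$ is compact, the point $\kappa$ is in the closure of $Y$. By (b) it is not in the closure of any discrete subset of $Y$. So $K$ is not discretely generated at $\kappa$.

Each $L_n$ is clopen in $K$, so $K$ is discretely generated at the points of $Y$. If $\xi<\kappa$ is zero, a successor, or of cofinality $\omega$, then $K$ is first countable at $\xi$. It remains to consider $\xi<\kappa$ of uncountable cofinality and $A\subset K$ with $\xi\in\cl[K]{A}$. If $\xi$ is in the closure of $A\setminus Y$, we use that $\kappa+1$ is discretely generated. So we may assume that $A\subset Y\setminus V_\xi$.

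Let $E$ and $k$ be given by (c). Fix $n\geq k$ such that $A_n=A\cap L_n$ is non-empty. The non-empty sets of the form $\cl[Y]{A_n}\cap V_\gamma$, with $\gamma\in E$, are a chain of compact sets. Hence there is $y_n\in\cl[Y]{A_n}$ that belongs to every $V_\gamma$, $\gamma\in E$, which meets $A_n$. Choose a discrete set $D_n\subset A_n$ with $y_n$ in its closure. The union $D$ of the sets $D_n$ is a discrete subset of $A$.

Now let $\gamma\in E$ and $m\geq k$. The neighborhood $U(\gamma,m)$ meets $A$, so $V_\gamma$ meets $A_n$ for some $n\geq m$. Then $y_n\in V_\gamma$, so the open set $V_\gamma$ meets $D_n$. As $D_n$ misses $V_\xi$, it follows that $U(\gamma,m)$ meets $D$. Thus $\xi\in\cl[K]{D}$.
\end{proof}

Next we describe the summands. For an uncountable regular cardinal $\mu$, let $L(\mu)$ be the set ${}^{\mu}2$ with the topology of the lexicographic order. For $s\in{}^{<\mu}2$, let $[s]=\{x\in L(\mu):s\subset x\}$.

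\begin{lemma}\label{lex}
The space $L(\mu)$ is compact, zero-dimensional, crowded and discretely generated, and its subsets of size less than $\mu$ are nowhere dense. If $u\in{}^{<\mu}2$ and $N\subset L(\mu)$ is nowhere dense, then $u$ has an extension $s\in{}^{<\mu}2$ such that $[s]$ is clopen and disjoint from $N$.
\end{lemma}
\begin{proof}
The order is complete and has endpoints, so $L(\mu)$ is compact and discretely generated. Write $\bar0$ and $\bar1$ for constant tails. For each $r\in{}^{<\mu}2$ the points $r0\bar1<r1\bar0$ are adjacent. There is such a jump between any two points, so $L(\mu)$ is zero-dimensional. The interval $[r01]$ is clopen, since it consists of the points strictly between $r00\bar1$ and $r1\bar0$.

Every non-empty open set contains a set $[v]$, and $[v]$ contains $\mu$ pairwise disjoint clopen sets of the form $[r01]$. Hence $L(\mu)$ is crowded and sets of size less than $\mu$ are nowhere dense. For the last assertion, choose $v$ such that $[v]$ is contained in $[u01]$ and misses the closure of $N$, and let $s=v01$.
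\end{proof}

Fix $\lambda$ as in Theorem \ref{main} and an increasing sequence $\langle\lambda_n:n<\omega\rangle$ of uncountable regular cardinals with supremum $\lambda$. Let $L_n=L(\lambda_n)$ and let $Y$ be the topological sum of these spaces. For $s\in{}^{<\lambda_n}2$ we regard $[s]$ as a subset of $L_n$.

We build the tower by using $\square_\lambda$ to pass through limit stages, a method familiar from the construction of trees with ascent paths (see \cite{Dev}).

\begin{propo}\label{tower}
There are non-compact clopen sets $V_\alpha\subset Y$, for $\alpha<\lambda^+$, which satisfy (a) and (c) of Lemma \ref{compactification} with $\kappa=\lambda^+$, and such that every nowhere dense subset of $Y$ is disjoint from one of them.
\end{propo}
\begin{proof}
Since $\lambda$ is a strong limit, $|Y|=\lambda$. Since $2^\lambda=\lambda^+$, we can list the nowhere dense subsets of $Y$ as $\{N_\alpha:\alpha<\lambda^+\}$. Let $\langle C_\alpha\rangle$ witness $\square_\lambda$. For limit $\alpha$, let $n(\alpha)$ be the least $n$ such that $C_\alpha$ has order type less than $\lambda_n$. If $\gamma\in C'_\alpha$, then $C'_\gamma=C'_\alpha\cap\gamma$ and $n(\gamma)\leq n(\alpha)$.

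By recursion on $\alpha<\lambda^+$ we choose $t_\alpha(n)\in{}^{<\lambda_n}2$, for all $n<\omega$, so that
\begin{itemize}
\item[(i)] $[t_\alpha(n)]$ is clopen and disjoint from $N_\alpha$,
\item[(ii)] if $\beta<\alpha$, then $t_\beta(n)\subset t_\alpha(n)$ for all but finitely many $n$, and
\item[(iii)] if $\alpha$ is a limit, $\gamma\in C'_\alpha$ and $n\geq n(\alpha)$, then $t_\gamma(n)\subset t_\alpha(n)$.
\end{itemize}
At stage $\alpha$ it is enough to find $u(n)\in{}^{<\lambda_n}2$ that satisfy (ii) and (iii) in place of $t_\alpha(n)$, because Lemma \ref{lex} then gives extensions that also satisfy (i). If $\alpha=0$, let $u(n)=\emptyset$. If $\alpha=\beta+1$, let $u(n)=t_\beta(n)$.

Let $\alpha$ be a limit. Condition (iii) at the stages $\gamma\in C'_\alpha$ gives the following.
\begin{quote}
$(\ast)$ If $\gamma'<\gamma$ are in $C'_\alpha$ and $n\geq n(\alpha)$, then $t_{\gamma'}(n)\subset t_\gamma(n)$.
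\end{quote}

Suppose first that $C'_\alpha$ is unbounded in $\alpha$. For $n\geq n(\alpha)$ let
$$
u(n)=\bigcup\{t_\gamma(n):\gamma\in C'_\alpha\},
$$
and for $n<n(\alpha)$ let $u(n)=\emptyset$. The union is a function by $(\ast)$. Its length is less than $\lambda_n$, because $\lambda_n$ is regular and $|C'_\alpha|<\lambda_n$. Condition (iii) is immediate. Condition (ii) for $\beta<\alpha$ follows from (ii) at any stage $\gamma\in C'_\alpha$ above $\beta$.

Suppose now that $C'_\alpha$ is bounded, so that $\alpha$ has cofinality $\omega$. Choose $\gamma_0<\gamma_1<\cdots$ cofinal in $\alpha$, with $\gamma_0=\max C'_\alpha$ if $C'_\alpha\neq\emptyset$. Let $u(n)=t_{\gamma_k}(n)$, where $k\leq n$ is largest such that
$$
t_{\gamma_0}(n)\subset t_{\gamma_1}(n)\subset\cdots\subset t_{\gamma_k}(n).
$$
By (ii) at earlier stages, $k$ tends to infinity with $n$, and this gives (ii) at $\alpha$. Since $t_{\gamma_0}(n)\subset u(n)$ for all $n$, condition (iii) follows from $(\ast)$. This completes the recursion.

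Let $V_\alpha=\bigcup_{n<\omega}[t_\alpha(n)]$. This set is clopen, non-compact and disjoint from $N_\alpha$. Condition (a) follows from (ii). If $\xi$ has uncountable cofinality, then $C'_\xi$ is unbounded in $\xi$, and $(\ast)$ shows that (c) holds with $E=C'_\xi$ and $k=n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $Y$ is crowded, so its discrete subsets are nowhere dense. Hence the sets from Proposition \ref{tower} satisfy all the hypotheses of Lemma \ref{compactification} with $\kappa=\lambda^+$. Let $K$ be the space constructed there and let $X=K\setminus\{\kappa\}$. Then $X$ is zero-dimensional, locally compact and discretely generated. Its one-point compactification is $K$, which is not discretely generated.

Finally, let $S\subset X$ with $|S|<\lambda$, and choose $m$ with $|S|<\lambda_m$. By Lemma \ref{lex}, $S\cap\bigcup_{n\geq m}L_n$ is nowhere dense, so it misses some $V_\alpha$. Let $\beta<\kappa$ bound the ordinals in $S$. Then $(W_\alpha\cap W_\beta)\setminus\bigcup_{n<m}L_n$ is a neighborhood of $\kappa$ that misses $S$, so $\cl{S}$ is compact.
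\end{proof}

We end this section by showing that an uncountable witness cannot be avoided in ZFC. The next lemma is folklore.

\begin{lemma}\label{cube}
A compact space that maps continuously onto ${}^{\cont}2$ is not discretely generated.
\end{lemma}
\begin{proof}
Since $\beta\Q$ embeds in ${}^{\cont}2$, some closed subspace $Z$ admits an irreducible map $f$ onto $\beta\Q$. Then $Z$ is crowded and $f^{-1}[\Q]$ is dense in $Z$. If $D\subset f^{-1}[\Q]$ is discrete, then $D$ is nowhere dense in $Z$, so by irreducibility $f[D]$ is nowhere dense in $\Q$. Hence no point of $Z$ that is mapped to a remote point of $\Q$ lies in the closure of $D$.
\end{proof}

\begin{thm}\label{cohen}
The following holds after adding $\omega_2$ Cohen reals to a model of CH. Let $K$ be compact and let $p\in K$ be such that $K\setminus\{p\}$ is discretely generated. If $A\subset K$ is countable and $p\in\cl[K]{A}$, then $p\in\cl[K]{D}$ for some discrete $D\subset A$.
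\end{thm}
\begin{proof}
In this model $\cont=\omega_2$. Let $\{g_\alpha:\alpha<\omega_2\}\subset{}^\omega\omega$ be the Cohen reals. Suppose that $A=\{a_k:k<\omega\}$ is a counterexample, so that $p\notin A$.

Choose open neighborhoods $U_m$ of $p$ with $U_0=K$, $\cl[K]{U_{m+1}}\subset U_m$ and $a_m\notin U_{m+1}$. The sets $J_m=\{k:a_k\in U_m\setminus U_{m+1}\}$ partition $\omega$. Let
$$
D_\alpha=\{a_k:k\in J_m\text{ and }k\leq g_\alpha(m)\text{ for some }m\}.
$$
This set has only finitely many points outside each $U_m$, so it is discrete. Hence there is a continuous $\varphi_\alpha:K\to[0,1]$ which is $0$ on $D_\alpha$ and $1$ on a neighborhood of $p$. Let $R_\alpha=\{k:\varphi_\alpha(a_k)=1\}$.

For each $\alpha$ there is a countable ground model set $S_\alpha\subset\omega_2$ such that $R_\alpha$ and $\langle J_m:m<\omega\rangle$ belong to the extension by $\langle g_\beta:\beta\in S_\alpha\rangle$. By the free set theorem \cite{Haj}, there is $I\subset\omega_2$ of size $\omega_2$ such that $\beta\notin S_\alpha$ for all distinct $\alpha,\beta\in I$.

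Let $F,H\subset I$ be disjoint, finite and non-empty. The set $R=\bigcap_{\alpha\in F}R_\alpha$ contains the indices of all points of $A$ in some neighborhood of $p$, so it meets infinitely many $J_m$. For these $m$ let $f(m)=\min(R\cap J_m)$. The function $f$ belongs to the extension by the Cohen reals indexed in $\bigcup_{\alpha\in F}S_\alpha$, and $\langle g_\beta:\beta\in H\rangle$ is generic over that extension. So there is $m$ with $f(m)\leq g_\beta(m)$ for all $\beta\in H$. At the point $a_{f(m)}$, the functions $\varphi_\alpha$ with $\alpha\in F$ take the value $1$ and the functions $\varphi_\beta$ with $\beta\in H$ take the value $0$.

By compactness, the image of $\varphi=\langle\varphi_\alpha:\alpha\in I\rangle$ contains ${}^{I}2$. Fix $\alpha_0\in I$. The preimage of $\{x\in{}^{I}2:x(\alpha_0)=0\}$ is a compact subset of $K\setminus\{p\}$ that maps onto ${}^{\cont}2$. This contradicts Lemma \ref{cube}.
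\end{proof}

Together with the CH example of \cite{AJW}, this shows that the existence of a counterexample to Question \ref{theques} with a countable witness is independent of ZFC.

\section{Character of remote sets}\label{sectionchar}

The upper bound in Theorem \ref{char} is proved in \cite{HG}, and the lower bound $\dd$ in \cite{DH}. What is missing is the lower bound $\nonM$, which is the second case of the next lemma. Call $T\subset\cantortree$ a \emph{nowhere dense tree} if it is closed under initial segments and every element of $\cantortree$ has an extension outside $T$.

\begin{lemma}\label{trees}
Let $\kappa<\cofM$. For each $\alpha<\kappa$ let $E_\alpha\in[\omega]^\omega$, and let $s_{\alpha,m}\in\cantortree$ for $m\in E_\alpha$. Then there are nowhere dense trees $T_m$, $m<\omega$, such that for every $\alpha<\kappa$ we have $s_{\alpha,m}\in T_m$ for some $m\in E_\alpha$.
\end{lemma}
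\begin{proof}
If $\kappa<\dd$, apply Theorem \ref{small}(c) to the functions $m\mapsto|s_{\alpha,m}|$, and let $T_m$ consist of all sequences of length at most $g(m)$. So by Theorem \ref{small}(a) we may assume that $\kappa<\nonM$.

Fix $\alpha$ and extend each $s_{\alpha,m}$ to a point $y_m\in\cantor$. Let $x_\alpha$ be a cluster point of the sequence $\langle y_m:m\in E_\alpha\rangle$. Recursively choose $m_0<m_1<\cdots$ in $E_\alpha$ and $0=\ell_0<\ell_1<\cdots$ such that
$$
y_{m_k}\res\ell_k=x_\alpha\res\ell_k\quad\text{and}\quad|s_{\alpha,m_k}|\leq\ell_{k+1}.
$$
Let $z_\alpha\in\cantor$ agree with $y_{m_k}$ on $[\ell_k,\ell_{k+1})$ for each $k$. Then $s_{\alpha,m_k}$ is an initial segment of the point
$$
v_{\alpha,k}=(x_\alpha\res\ell_k)\cup(z_\alpha\res[\ell_k,\omega)).
$$

The set $\{x_\alpha,z_\alpha:\alpha<\kappa\}$ is meager, so let $w$ and $\langle I_j:j<\omega\rangle$ be given by Theorem \ref{small}(b). Let $T_m$ be the set of all $s\in\cantortree$ for which there is no $j\geq m$ with $w\res(I_j\cup I_{j+1})\subset s$. This is a nowhere dense tree.

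Given $\alpha$, take $k$ so large that $x_\alpha$ and $z_\alpha$ both differ from $w$ on $I_j$ for all $j\geq m_k$. For each such $j$, either $I_j\subset\ell_k$ or $I_{j+1}\subset[\ell_k,\omega)$. In the first case $v_{\alpha,k}$ agrees with $x_\alpha$ on $I_j$, and in the second it agrees with $z_\alpha$ on $I_{j+1}$. In both cases it differs from $w$ on $I_j\cup I_{j+1}$. Hence $s_{\alpha,m_k}\in T_{m_k}$.
\end{proof}

\begin{propo}\label{lower}
If $X$ is crowded and has a countable $\pi$-base, then every remote set of $X$ has character at least $\cofM$.
\end{propo}
\begin{proof}
Let $F$ be a remote set with a base $\{U_\alpha:\alpha<\kappa\}$ of open neighborhoods in $\beta X$, and suppose that $\kappa<\cofM$. As $X$ is crowded, $F\cap X=\emptyset$. Take a maximal disjoint family of non-empty open subsets of $X$ whose closures in $\beta X$ miss $F$. It is countable and its union is dense. Every neighborhood of $F$ meets infinitely many of its members, since we may remove the closures of finitely many of them and still have a neighborhood of $F$. Enumerate the family as $\{B^m:m<\omega\}$.

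Let $\{P_k:k<\omega\}$ be a $\pi$-base of $X$. We define non-empty open sets $B^m_s$ for $s\in\cantortree$, starting with $B^m_\emptyset=B^m$. If $|s|=k$, choose a non-empty open set $B^m_{s0}\subset B^m_s$ that is not dense in $B^m_s$ and is contained in $P_k$ if $P_k$ meets $B^m_s$. Let $B^m_{s1}=B^m_s\setminus\cl{B^m_{s0}}$. For each $k$ the sets $B^m_s$ with $m<\omega$ and $|s|=k$ have dense union, so every $P_k$ contains some $B^m_s$. Thus these sets form a $\pi$-base of $X$.

Let $E_\alpha=\{m:U_\alpha\cap B^m\neq\emptyset\}$, and for $m\in E_\alpha$ choose $s_{\alpha,m}$ with $B^m_{s_{\alpha,m}}\subset U_\alpha$. Let the trees $T_m$ be given by Lemma \ref{trees}. For each $s\in T_m$ choose an extension $s^+\notin T_m$ of $s$ and a point $x(m,s)\in B^m_{s^+}$. The set $N$ of all these points meets every $U_\alpha$, so $\cl[\beta X]{N}$ meets $F$.

It remains to check that $N$ is nowhere dense. Every non-empty open set contains some $B^m_v$ with $v\notin T_m$. If $x(m,s)\in B^m_v$, then $v$ is comparable with $s^+$, and hence with $s$. As $s\in T_m$ and $v\notin T_m$, this means that $s\subset v$. So $N\cap B^m_v$ is finite, and $B^m_v\setminus N$ is a non-empty open set. Thus $N$ is nowhere dense, which contradicts the remoteness of $F$.
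\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
By \cite[Section 3]{HG}, $X$ has a remote set of character at most $\cofM$. Proposition \ref{lower} gives the other inequality.
\end{proof}

In particular, $\omega\times\cantor$ has a remote set of character $\mathfrak p$ only if $\mathfrak p=\cofM$. So the hypothesis used in \cite{HG} is necessary for that construction.

\section{Far points in Lindel\"of spaces}

Lindel\"of spaces are collectionwise normal. So in order to find a far point of such a space $X$, it is enough to assign to each closed discrete set $D$ a closed set $F(D)$ disjoint from $D$, in such a way that the sets $F(D)$ have the finite intersection property. Any point of $\bigcap_D\cl[\beta X]{F(D)}$ is then far.

We combine two ideas. One is van Douwen's way of ordering finitely many sets \cite{vD81}. The other, from the proof of \cite[Theorem 4.7]{DH}, is to spread $\kappa$ many requirements over countably many pieces of the space. In \cite{DH} all closed discrete sets are listed in type $\kappa^+$, which requires $\cont=\kappa^+$. We list only countable subsets of a $\pi$-base, and the ordering argument deals with the many closed discrete sets that share such a subset. The first lemma is implicit in \cite[Section 4]{DH}.

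\begin{lemma}\label{thin}
Let $X$ be Lindel\"of, let $O\subset X$ be open, and let $\B$ be a family of non-empty open subsets of $O$ with $|\B|<\pi\chi(x)$ for all $x\in\cl{O}$. If $D\subset X$ is closed and discrete, then there is an open set $G\subset O$ that meets every member of $\B$ and satisfies $\cl{G}\cap D=\emptyset$.
\end{lemma}
\begin{proof}
We may assume that $D\subset\cl{O}$. Let $\{V_x:x\in D\}$ be a discrete family of open sets with $x\in V_x$. The non-empty sets $B\cap V_x$, for $B\in\B$, do not form a local $\pi$-base at $x$. So there is an open neighborhood $U_x$ of $x$ whose closure lies in $V_x$ and contains none of them. Let $G=O\setminus\bigcup_{x\in D}\cl{U_x}$. This set is open and its closure misses $D$. If $B\in\B$ meets some $V_x$, then $(B\cap V_x)\setminus\cl{U_x}$ is a non-empty subset of $G$. Otherwise $B\subset G$.
\end{proof}

\begin{propo}\label{linked}
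Let $X$ be a ccc Lindel\"of space, let $\{O_m:m<\omega\}$ be a discrete family of non-empty open sets, and let $\PP$ be a $\pi$-base of an open set that contains all of them. Let $\theta$ be an infinite cardinal, and suppose that $\Sm_\xi$ and $\A(\xi,m)$, for $\xi<\theta$ and $m<\omega$, are subsets of $\PP$ such that
\begin{itemize}
\item[(a)] each countable subset of $\PP$ is contained in $\Sm_\xi$ for unboundedly many $\xi$,
\item[(b)] if $\eta\leq\xi$, then $\Sm_\eta\subset\A(\xi,m)$ for all but finitely many $m$, and
\item[(c)] $|\A(\xi,m)|+\omega<\pi\chi(x)$ for all $x\in\cl{O_m}$.
\end{itemize}
Then $X$ has a far point.
\end{propo}
\begin{proof}
Let $\B(\xi,m)$ consist of $O_m$ and all non-empty intersections of $O_m$ with finitely many members of $\A(\xi,m)$. By (c), Lemma \ref{thin} applies to this family.

Fix a closed discrete set $D$. We define ordinals $0=\xi_0(D)<\xi_1(D)<\cdots$ below $\theta$ and open sets $G_j(D,m)\subset O_m$. Given $\xi_j(D)$, let $G_j(D,m)$ be the set provided by Lemma \ref{thin} for $O_m$, $\B(\xi_j(D),m)$ and $D$. Since $X$ is ccc, there are countably many members of $\PP$ inside $G_j(D,m)$ whose union is dense in $G_j(D,m)$. By (a), we can choose $\xi_{j+1}(D)>\xi_j(D)$ so that $\Sm_{\xi_{j+1}(D)}$ contains these members for all $m$ at once. This has the following consequence.
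\begin{quote}
$(\star)$ Each $B\in\B(\xi_j(D),m)$ meets some $P\in\Sm_{\xi_{j+1}(D)}$ with $P\subset G_j(D,m)$.
\end{quote}
The set
$$
F(D)=\bigcup_{m<\omega}\ \bigcup_{j\leq m}\cl{G_j(D,m)}
$$
is closed, being a locally finite union of closed sets, and it is disjoint from $D$.

Now consider $n$ closed discrete sets. List them as $D_0,\ldots,D_{n-1}$ by choosing as $D_i$, among those not yet listed, one for which $\xi_{i+1}$ is least. If $i<j<n$, then
$$
\xi_{i+1}(D_i)\leq\xi_{i+1}(D_j)\leq\xi_j(D_j).
$$
So by (b) there is $m\geq n$ such that $\Sm_{\xi_{i+1}(D_i)}\subset\A(\xi_j(D_j),m)$ whenever $i<j<n$.

By recursion on $j<n$ we choose $P_j\in\Sm_{\xi_{j+1}(D_j)}$ such that $P_j\subset G_j(D_j,m)$ and $O_m\cap P_0\cap\cdots\cap P_j\neq\emptyset$. This is possible by $(\star)$, because the choice of $m$ ensures that $O_m\cap\bigcap_{i<j}P_i$ belongs to $\B(\xi_j(D_j),m)$. The non-empty set $\bigcap_{j<n}P_j$ is contained in every $F(D_j)$. Hence the sets $F(D)$ have the finite intersection property.
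\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
Call a non-empty open set \emph{uniform} if all its non-empty open subsets have the same $\pi$-weight. Every non-empty open set contains a uniform one.

Suppose first that every uniform set has compact closure. Since $X$ is Lindel\"of and not compact, there is a discrete family $\{O_m:m<\omega\}$ of uniform sets. Each $\cl{O_m}$ is compact and crowded, so it carries a non-atomic Radon probability measure $\nu_m$. A closed discrete set $D$ meets $\cl{O_m}$ in a finite set, so there is a compact set $F_m\subset\cl{O_m}\setminus D$ with $\nu_m(F_m)>1-2^{-m}$. The closed sets $F(D)=\bigcup_mF_m$ have the finite intersection property, and we are done.

So let $O$ be a uniform set whose closure is not compact, and let $\PP$ be a $\pi$-base of $O$ of minimal size $\kappa$. Since $X$ is separable, it is ccc and $\kappa\leq\cont$. If $\kappa=\omega$, then $\cl{O}$ has a remote point. This point is far from the crowded space $\cl{O}$, and by normality it is far from $X$. From now on assume that $\kappa>\omega$.

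\vskip6pt
\noindent{\it Claim:} Let $Z\subset O$ be such that $\sum_{x\in C}\pi\chi(x)<\kappa$ for every countable $C\subset Z$. Then $Z$ is nowhere dense.
\vskip6pt

Suppose that $Z$ is dense in a non-empty open set $W\subset O$. The set $(Z\cap W)\cup(X\setminus\cl{W})$ is dense in $X$, hence separable. So some countable $C\subset Z\cap W$ is dense in $W$. The union of local $\pi$-bases in $W$ at the points of $C$ is a $\pi$-base of $W$, and it can be taken of size less than $\kappa$. This contradicts the uniformity of $O$ and proves the Claim.

As $\cl{O}$ is Lindel\"of and not compact, there is a family $\{W_m:m<\omega\}$ of non-empty open subsets of $O$ that is discrete in $X$. We verify the hypotheses of Proposition \ref{linked} in two cases.

Assume that $\mathrm{cf}(\kappa)>\omega$. By the Claim, $\{x\in O:\pi\chi(x)<\kappa\}$ is nowhere dense. Choose non-empty open sets $O_m$ whose closures lie in $W_m$ and miss this set. Let $\theta=\mathrm{cf}(\kappa)$, write $\PP$ as an increasing union of sets $\Sm_\xi$, $\xi<\theta$, of size less than $\kappa$, and let $\A(\xi,m)=\Sm_\xi$. Then (a), (b) and (c) hold.

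Assume that $\mathrm{cf}(\kappa)=\omega$, so that $\kappa<\cont$. Let $\langle\kappa_m:m<\omega\rangle$ be an increasing sequence of infinite cardinals with supremum $\kappa$. By the Claim, each set $\{x\in O:\pi\chi(x)\leq\kappa_m\}$ is nowhere dense. Choose a non-empty open set $O_m$ whose closure lies in $W_m$ and misses the $m$-th of these sets. Let $\theta=\kappa^+$. By hypothesis there is a list $\{\Sm_\xi:\xi<\theta\}$ of a cofinal subset of $[\PP]^\omega$ in which each member appears unboundedly often. For each $\xi<\theta$, write $\xi+1$ as an increasing union of sets $J(\xi,m)$ with $|J(\xi,m)|\leq\kappa_m$, and let
$$
\A(\xi,m)=\bigcup\{\Sm_\eta:\eta\in J(\xi,m)\}.
$$
Then $|\A(\xi,m)|\leq\kappa_m$, and again (a), (b) and (c) hold.

In both cases Proposition \ref{linked} gives a far point of $X$.
\end{proof}

Every dense subspace of a separable space of countable tightness is separable. So Theorem \ref{far} applies to all crowded, non-compact, separable Lindel\"of spaces of countable tightness.

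\end{document}
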